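\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathfrak c}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[Grothendieck subspaces with Hilbert quotients]
{Counting Grothendieck subspaces of $\ell_\infty$\\ with Hilbert quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

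\begin{document}

\begin{abstract}
Gonz\'alez and Kania have shown that the non-reflexive Grothendieck subspaces
of $\ell_\infty$ which contain $c_0$ and have an infinite-dimensional
reflexive quotient fall into $2^{\cF}$ isomorphism classes, where $\cF$ is the
cardinality of the continuum.  We give a short, elementary proof.  One subspace
is attached to each free ultrafilter on $\N$, and no isomorphism class is met
more than $\cF$ times.  The proof also shows that all the quotients may be taken
isomorphic to the Hilbert space $\ell_2(\cF)$.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is called \emph{Grothendieck} if every weak-star null
sequence in $X^*$ is weakly null.  The basic non-reflexive example is
$\ell_\infty$ \cite{Grothendieck}.  Since $\ell_\infty$ has $\cF=2^{\aleph_0}$
elements, its Grothendieck subspaces represent at most $2^{\cF}$ isomorphism
classes, and \cite[Problem~24]{GKsurvey} asked whether this bound is attained.
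Gonz\'alez and Kania \cite{GK} recently proved that it is.  We reprove their
main theorem in the following stronger form; in \cite{GK} the quotients are
infinite-dimensional reflexive spaces which vary with $\alpha$.

\begin{maintheorem}\label{thm:main}
There exist pairwise non-isomorphic closed subspaces $M_\alpha$,
$\alpha<2^{\cF}$, of $\ell_\infty$ such that every $M_\alpha$ is a
non-reflexive Grothendieck space containing the canonical $c_0$, and
$\ell_\infty/M_\alpha$ is isomorphic to $\ell_2(\cF)$.  In particular, the
number of isomorphism classes of Grothendieck subspaces of $\ell_\infty$ is
exactly $2^{\cF}$.
\end{maintheorem}

The proof in \cite{GK} tells the subspaces apart by their quotients.  It embeds
mixed sums of $\ell_q$-spaces into $L_1$-spaces by two layers of stable random
variables, lifts measures from large cubes to $\beta\N\setminus\N$, separates
the mixed sums up to Fredholm equivalence, and returns to the subspaces through
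the Lindenstrauss--Rosenthal theorem.  None of these steps is needed here.  We
use a single quotient and no isomorphic invariant.  (Accordingly, we do not
recover the separate theorem of \cite{GK} on Fredholm-inequivalent quotients.)

Our subspaces are explicit.  Cut $\N$ into finite blocks, regard the $n$th
block as the cube $\{-1,1\}^n$, and let $R_nx_n\in\ell_2^n$ list the Rademacher
coefficients of the $n$th block $x_n$ of $x\in\ell_\infty$.  For a free
ultrafilter $\U$ on $\N$, put
\begin{equation}\label{eq:MU}
 M_\U=\bigl\{x\in\ell_\infty:\lim_{n\to\U}\|R_nx_n\|=0\bigr\}.
\end{equation}
Theorem~\ref{thm:main} rests on the following rigidity property.

\begin{maintheorem}\label{thm:rigid}
Let $\U$ and $\V$ be free ultrafilters on $\N$.  If some bounded operator
$T:M_\U\to M_\V$ satisfies $Tx=x$ for all $x\in c_0$, then $\U=\V$.
\end{maintheorem}

There are $2^{\cF}$ free ultrafilters but only $\cF$ operators from $c_0$ to
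$\ell_\infty$, so Theorem~\ref{thm:main} follows by counting.

Several ingredients have earlier sources.  Rosenthal \cite{Rosenthal} used
Khintchine's inequality to show that $\ell_2(\cF)$ is a quotient of
$\ell_\infty$, and our quotient maps are a routine ultraproduct variant of his.
Bounding the size of an isomorphism class by counting operators is an idea of
Marciszewski and Pol \cite{MP}, developed in \cite[Section~5]{CCMPS} for
$C(K)$-spaces whose duals have cardinality $\cF$.  The dual of $M_\U$ is too
large for that argument, and Theorem~\ref{thm:rigid} allows us to count
restrictions to $c_0$ instead.  Its proof follows the pattern of Whitley's
proof that $c_0$ is uncomplemented in $\ell_\infty$ \cite{Whitley}: one finds a
suitable common zero of countably many functionals vanishing on $c_0$.  We
obtain this zero from a perturbation argument in place of an almost disjoint
family.

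Section~\ref{sec:prelim} lists the classical facts that we use and proves a
permanence property.  Section~\ref{sec:spaces} describes the spaces $M_\U$.
Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Scalars may be real or complex.  Operators are bounded and linear, $B$ is the
closed unit ball of $\ell_\infty$, and $M^\perp$ is the annihilator of a
subspace $M$.  Beyond basic functional analysis, we use three classical facts.
\begin{enumerate}
\item The space $\ell_\infty$ is Grothendieck \cite{Grothendieck}.
\item There are $2^{\cF}$ free ultrafilters on $\N$ \cite{Pospisil}.
\item Khintchine's inequality: for independent uniform random signs
$r_1,\ldots,r_n$ and scalars $a_1,\ldots,a_n$,
\[
 \Bigl(\sum_j|a_j|^2\Bigr)^{1/2}
 \leqslant\sqrt3\;\mathbb E\Bigl|\sum_ja_jr_j\Bigr|.
\]
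\end{enumerate}

The next proposition is a special case of a result of Mart\'inez-Cervantes and
Rodr\'iguez \cite[Corollary~1.4]{MCR}, which covers all reflexive quotients and
is quoted in \cite{GK}.  For completeness we include a proof.  It follows their
strategy, which goes back to Hagler and Sullivan \cite{HS}, but in our case the
parallelogram law suffices.

\begin{proposition}\label{prop:permanence}
Let $M$ be a closed subspace of a Grothendieck space $X$.  If $X/M$ is
isomorphic to a Hilbert space, then $M$ is Grothendieck.
\end{proposition}

\begin{proof}
Let $C\subseteq X$ be the preimage of the unit ball of an equivalent Hilbert
norm on $X/M$.  Then $|g|=\sup_{x\in C}\re g(x)$ is an equivalent Hilbert norm
on $M^\perp$.  Take a weak-star null sequence $(f_n)$ in $M^*$ and
norm-preserving extensions $g_n\in X^*$.  For infinite $N\subseteq\N$, the set
$K(N)$ of weak-star cluster points of $(g_n)_{n\in N}$ is a non-empty bounded
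subset of $M^\perp$.

Start with any infinite $N_1\subseteq\N$.  Given $N_k$, let
$\rho_k=\sup\{|g|:g\in K(N_k)\}$ and choose $x_k\in C$ such that
$\re g(x_k)>\rho_k-1/k$ for some $g\in K(N_k)$.  Then
\[
 N_{k+1}=\{n\in N_k:\re g_n(x_k)>\rho_k-1/k\}
\]
is infinite.  Choose an infinite $N\subseteq N_1$ with $N\setminus N_k$ finite
for every $k$.  If $g,h\in K(N)$, then $|g|,|h|\leqslant\rho_k\leqslant\rho_1$
and $|g+h|\geqslant2\rho_k-2/k$, so
\[
 |g-h|^2\leqslant4\rho_k^2-|g+h|^2\leqslant8\rho_1/k\qquad(k\in\N).
\]
Thus $K(N)$ is a singleton, and $(g_n)_{n\in N}$ converges weak-star, hence
weakly, to an element of $M^\perp$.  Restricting to $M$, we see that
$(f_n)_{n\in N}$ is weakly null.  As $N_1$ was arbitrary, $(f_n)$ is weakly
null.
\end{proof}

\section{Kernels indexed by ultrafilters}\label{sec:spaces}

Let $D_n=\{-1,1\}^n$ carry the uniform probability measure $\mu_n$, and write
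$\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of
$L_2(\mu_n)$.  The coordinate functions $r_1,\ldots,r_n$ on $D_n$ are
orthonormal.  Define
\[
 R_n:\ell_\infty(D_n)\to\ell_2^n,\qquad
 R_nf=(\langle f,r_j\rangle)_{j=1}^n.
\]
Bessel's inequality gives $\|R_nf\|\leqslant\|f\|_2\leqslant\|f\|_\infty$.

Let $D$ be the disjoint union of the sets $D_n$.  A bijection between $D$ and
$\N$ identifies $\ell_\infty(D)$ with $\ell_\infty$ and $c_0(D)$ with the
canonical $c_0$.  For $x\in\ell_\infty$ we write $x_n$ for the restriction of
$x$ to $D_n$.  This makes the definition \eqref{eq:MU} of $M_\U$ precise.

\begin{proposition}\label{prop:spaces}
For every free ultrafilter $\U$, the space $M_\U$ is a closed, non-reflexive
Grothendieck subspace of $\ell_\infty$ containing $c_0$, and
$\ell_\infty/M_\U$ is isomorphic to $\ell_2(\cF)$.
\end{proposition}

\begin{proof}
Let $H$ be the ultraproduct of the spaces $\ell_2^n$ along $\U$, that is, their
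$\ell_\infty$-sum modulo the sequences $(b_n)$ with $\lim_\U\|b_n\|=0$.  Its
norm is $\lim_\U\|b_n\|$, so $H$ is a Hilbert space.  It has cardinality at
most $\cF$, and the classes of the sequences of unit vectors
$(e_{\lceil tn\rceil})_{n}$, $0<t\leqslant1$, are orthonormal.  Hence $H$ is
isometric to $\ell_2(\cF)$.

The operator $Q:\ell_\infty\to H$ sending $x$ to the class of $(R_nx_n)_n$ has
kernel $M_\U$.  Let $b\in\ell_2^n$.  By Khintchine's inequality, the functional
$\sum_ja_jr_j\mapsto\sum_ja_jb(j)$ has norm at most $\sqrt3\|b\|$ on the span of
the $r_j$ in $L_1(\mu_n)$.  A Hahn--Banach extension is a function
$f\in\ell_\infty(D_n)$ with $R_nf=b$ and $\|f\|_\infty\leqslant\sqrt3\|b\|$.
Applying this in every block shows that $Q$ is onto.  Therefore
$\ell_\infty/M_\U$ is isomorphic to $H$, and $M_\U$ is Grothendieck by
Proposition~\ref{prop:permanence}.

Finally, if $x\in c_0$, then $\|R_nx_n\|\leqslant\|x_n\|_\infty\to0$.  So $M_\U$
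contains $c_0$ and, in particular, is not reflexive.
\end{proof}

\section{Operators fixing \texorpdfstring{$c_0$}{c0}}\label{sec:rigid}

We first show that a functional vanishing on $c_0$ is small on every vector
which avoids one small set and satisfies one orthogonality condition in each
block.  The two conditions are analogous to the singular and the absolutely
continuous parts in the Yosida--Hewitt decomposition \cite{YH}, which we do not
need.  For $z\in\ell_\infty$ put $p(z)=\sup_n\|z_n\|_2$.

\begin{lemma}\label{lem:one}
Let $\varphi\in c_0^\perp$, $\|\varphi\|\leqslant1$, and
$0<\delta\leqslant1/2$.  There is $y\in B$ with $p(y)\leqslant\delta$ such that
$|\varphi(x)|\leqslant4\delta$ whenever $x\in B$ vanishes on the set
$\{|y|>1/2\}$ and $\langle x_n,y_n\rangle\to0$.
\end{lemma}

\begin{proof}
The function
\[
 F(z)=\re\varphi(z)-\delta^{-2}p(z)^2\qquad(z\in B)
\]
is at most $1$, and $F(0)=0$.  Choose $y\in B$ with $F(y)\geqslant0$ and
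$F(y)\geqslant\sup_BF-\delta^4$.  The first inequality gives
$p(y)\leqslant\delta$.

Let $x$ be as in the statement.  Replacing finitely many blocks of $x$ by zero
does not change $\varphi(x)$, so we may assume that
$|\langle x_n,y_n\rangle|\leqslant\delta^3$ for all $n$.  After multiplying $x$
by a scalar of modulus one, we may also assume that $\varphi(x)\geqslant0$.
Put $z=y+\delta^3x$.  Then $z\in B$, because $|y|\leqslant1/2$ wherever
$x\neq0$.  Moreover,
\[
 \|z_n\|_2^2
 =\|y_n\|_2^2+2\delta^3\re\langle x_n,y_n\rangle+\delta^6\|x_n\|_2^2
 \leqslant p(y)^2+3\delta^6\qquad(n\in\N).
\]
Hence $\delta^4\geqslant F(z)-F(y)\geqslant\delta^3\varphi(x)-3\delta^4$, and so
$\varphi(x)\leqslant4\delta$.
\end{proof}

Countably many such conditions can be met by a truncated Rademacher function
in each block.

\begin{proposition}\label{prop:zero}
If an operator $S:\ell_\infty\to\ell_\infty$ vanishes on $c_0$, then there is
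$x\in\ker S$ such that $\|R_nx_n\|\geqslant1/2$ for every $n$.
\end{proposition}

\begin{proof}
We may assume that $\|S\|\leqslant1$.  List the coordinate functionals
$x\mapsto(Sx)(d)$, $d\in D$, in a sequence $(\varphi_k)_{k\geqslant1}$ in which
each appears infinitely often.  Let $y^k$ be given by Lemma~\ref{lem:one} for
$\varphi_k$ and $\delta=4^{-k}$, and put
\[
 G_n=\{d\in D_n:|y^k(d)|\leqslant1/2\text{ for all }k\}.
\]
Since $\|y_n^k\|_2^2\leqslant16^{-k}$, the inequalities of Chebyshev and Bessel
give, respectively,
\[
 \mu_n(D_n\setminus G_n)\leqslant\sum_{k=1}^\infty4\cdot16^{-k}<\frac12
 \qquad\text{and}\qquad
 \sum_{j=1}^n\sum_{k=1}^\infty|\langle r_j,\one_{G_n}y_n^k\rangle|^2
 \leqslant\sum_{k=1}^\infty16^{-k}<1.
\]
Choose $j(n)\leqslant n$ for which the inner sum is less than $1/n$, and define
$x\in B$ by
\[
 x_n=\one_{G_n}r_{j(n)}.
\]
For each $k$, the vector $x$ vanishes on $\{|y^k|>1/2\}$ and
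$|\langle x_n,y_n^k\rangle|\leqslant n^{-1/2}$.  Thus
$|\varphi_k(x)|\leqslant4^{1-k}$.  Every coordinate functional occurs with
arbitrarily large $k$, so $Sx=0$.  On the other hand,
$\|R_nx_n\|\geqslant\langle x_n,r_{j(n)}\rangle=\mu_n(G_n)\geqslant1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that $\U\neq\V$ and take $A\in\V\setminus\U$.  Let $P$ be the projection
on $\ell_\infty$ which keeps the blocks indexed by $A$ and replaces the others
by zero.  Since $\N\setminus A\in\U$, the range of $P$ lies in $M_\U$.
Therefore
\[
 S=TP-P:\ell_\infty\to\ell_\infty
\]
is well defined, and it vanishes on $c_0$ because $Pc_0\subseteq c_0$.  Take $x$
as in Proposition~\ref{prop:zero}.  Then $Px=TPx\in M_\V$.  But
$\|R_n(Px)_n\|\geqslant1/2$ for all $n\in A$, and $A\in\V$.  This contradicts
the definition of $M_\V$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

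\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a closed subspace $Y\subseteq\ell_\infty$.  For every free ultrafilter $\U$
such that $M_\U$ is isomorphic to $Y$, choose an isomorphism $T_\U:M_\U\to Y$.
If $T_\U$ and $T_\V$ agree on $c_0$, then $T_\V^{-1}T_\U:M_\U\to M_\V$ fixes
$c_0$ pointwise, and Theorem~\ref{thm:rigid} gives $\U=\V$.  So the map
$\U\mapsto T_\U|_{c_0}$ is injective.  An operator $c_0\to Y$ is determined by
its values on the unit vectors, so there are at most $\cF^{\aleph_0}=\cF$ such
operators.  Hence at most $\cF$ ultrafilters $\U$ have $M_\U$ isomorphic to $Y$.

If the spaces $M_\U$ represent $\kappa$ isomorphism classes, it follows that
$2^{\cF}\leqslant\kappa\cdot\cF=\max\{\kappa,\cF\}$, and therefore
$\kappa\geqslant2^{\cF}$.  Select one space $M_\U$ from each class.  By
Proposition~\ref{prop:spaces}, these spaces have all the required properties.
There cannot be more than $2^{\cF}$ classes, as $\ell_\infty$ has only $2^{\cF}$
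subsets.
\end{proof}

\end{document}
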